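\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\osc}{osc}
\newcommand{\fr}{\mathfrak}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Flag manifolds with arbitrarily many isotropy summands]{Homogeneous Einstein metrics on generalized flag manifolds with arbitrarily many isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invariant Einstein metrics on the flag manifolds $\SU(N)/\mathrm S(\U(n_1)\times\dots\times\U(n_s))$ for every $s$, provided that the block sizes $n_1>\dots>n_s$ are sufficiently far apart. These spaces have $s(s-1)/2$ isotropy summands, and for each $s$ the condition holds for a positive proportion of all block sizes. The metrics are nondegenerate and pairwise non-isometric, and their shapes are described by rooted trees. Their number depends only on $s$ and is given by an explicit recursion, which begins $4,20,130,1040,9816$ for $s=3,\dots,7$. The proof combines a priori estimates with a bifurcation analysis in which one block is added at a time.
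\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is Einstein if $\Ric_g=\lambda g$ for a constant $\lambda$. On a generalized flag manifold $G/K$ the isotropy representation splits into $q$ inequivalent irreducible summands, and the invariant Einstein metrics are the positive solutions of $q$ algebraic equations. The basic problem is to find all of them. It is not even known whether their number is always finite, as B\"ohm, Wang and Ziller conjectured \cite{BWZ}.

Complete lists have been obtained for small $q$. We refer to \cite{AC1} for two summands, to \cite{Ar1}, \cite{Ki} for three, and to \cite{AC2} and the survey \cite{Ar2} for four. Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS} determined the flag manifolds with five summands. They classified the Einstein metrics on those of $\mathrm E_6$ and $\mathrm E_7$, and proved existence results for the classical families. Individual spaces with more summands are treated in \cite{CS}, \cite{Sa} and in works cited in \cite{Ar2}. These classifications rest on elimination of variables, which soon becomes impracticable as $q$ grows. For unbounded $q$ there are special solutions \cite{AP}, \cite{Ar1}, and upper bounds for the number of isolated complex solutions, due to Graev \cite{Gr} and to Bettiol and Friedman \cite{BF}. The general bound in \cite{BF} is a central Delannoy number and grows exponentially in $q$. Numerical counts in low rank appear in \cite{GM}, \cite{BF}. We know of no earlier classification for a family of flag manifolds in which $q$ is unbounded.

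In this paper we give such a classification for
\[
G/K=\SU(N)/\mathrm S(\U(n_1)\times\dots\times\U(n_s)),\qquad N=n_1+\dots+n_s .
\]
Here $q=s(s-1)/2$, and an invariant metric is given by positive numbers $x_{ij}$, $i<j$. We call the block sizes \emph{$p$-separated} if
\begin{equation}\label{sep}
n_i/n_s\ \ge\ (2n_{i+1}/n_s)^p\qquad(1\le i<s).
\end{equation}
This holds, for instance, if $n_i\ge(2n_{i+1})^p$ for all $i<s$. Condition \eqref{sep} defines a cone with nonempty interior, so it is satisfied by a positive proportion of all $s$-tuples.

As in \cite{ACS}, fibrations of flag manifolds and K\"ahler--Einstein metrics play a central part, but we use them differently. When one block becomes large, the other blocks gather into clusters, and each cluster is a smaller flag manifold. One might expect the metric on a cluster to be Einstein in the limit. It need not be: it solves the Einstein equation coupled to an eigenvector of a graph Laplacian. The main point is that this coupled system reproduces itself when a further large block is added, so that it can be solved by induction. The K\"ahler--Einstein metrics are degenerate solutions of the coupled system. Each of them splits into three solutions, and a sign which is periodic of period three decides whether further solutions bifurcate at the next step.

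The outcome is the following recursion. Put $z_1=z_2=z_3=0$, $z_4=2$, and $z_k=z_{k-3}+(k-3)\,(k-3)!$ for $k\ge5$. Put $E_1=u_1=1$ and $w_1=0$, and write $u_k=E_k+k!$ for $k\ge2$ and $b_k=u_k+w_k$ for $k\geq 1$. Then
\begin{equation}\label{rec}
\begin{aligned}
E_{k+1}&=\sum_{j=1}^{k}\binom{k-1}{j-1}b_jE_{k+1-j},\\
w_{k+1}&=2(z_k+w_k)+2\sum_{j=1}^{k-1}\binom{k-1}{j-1}\bigl(b_jb_{k-j}-u_ju_{k-j}+z_ju_{k-j}+j!\,z_{k-j}\bigr).
\end{aligned}
\end{equation}

\begin{center}\small
{\bf Table 1.} Invariant Einstein metrics for separated block sizes\\[4pt]
\begin{tabular}{l|rrrrrr}
number of blocks $s$&3&4&5&6&7&8\\ \hline
isotropy summands&3&6&10&15&21&28\\
K\"ahler--Einstein&3&12&60&360&2520&20160\\
non-K\"ahler Einstein&1&8&70&680&7296&86712\\ \hline
total $E_s$&4&20&130&1040&9816&106872
\end{tabular}
\end{center}

In Section 2 we write down the Einstein equation and the coupled system, and prove three inequalities. Section 3 concerns the linearized equation at the K\"ahler--Einstein metrics. Section 4 contains the a priori estimates, and Section 5 the reduced equations. The classification is completed in Section 6. Throughout, Einstein metrics are scaled so that $\lambda=1/(2N)$.

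\medskip\noindent
{\sc Theorem A.} {\it For every $s\ge2$ there is a number $p$ such that, if $n_1,\dots,n_s$ are $p$-separated, then $G/K$ admits exactly $E_s$ invariant Einstein metrics up to scale. They are nondegenerate solutions of the Einstein equation and are pairwise non-isometric. Exactly $s!/2$ of them are K\"ahler.}

\medskip
An \emph{increasing tree} on a finite set of integers is a rooted tree with these vertices whose labels increase away from the root.

\medskip\noindent
{\sc Theorem B.} {\it
{\rm(1)} Let $\varepsilon>0$. If $p$ is large enough, then for each metric in Theorem A there is an increasing tree on $\{1,\dots,s\}$ with the following property. If $i$ is an ancestor of $j$, then $|x_{ij}/n_i-1|<\varepsilon$. If neither of $i,j$ is an ancestor of the other and $a$ is their nearest common ancestor, then $|x_{ij}/n_a-2|<\varepsilon$. Every increasing tree occurs.

{\rm(2)} There is $c>1$ such that $c^s s!\le E_s\le5^{s-1}(s-1)!$ for all large $s$.}

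\medskip
Thus the K\"ahler--Einstein metrics form an exponentially small part of all the Einstein metrics, and $\log E_s\sim s\log s$, whereas the logarithm of the Delannoy bound is of order $s^2$. The next result needs no assumption on the smaller blocks.

\medskip\noindent
{\sc Theorem C.} {\it Fix $n_2,\dots,n_s$ and take a sequence of invariant Einstein metrics with $n_1\to\infty$. After passing to a subsequence, $x_{1i}/n_1\to1$ for all $i\geq2$, and there is a partition of $\{2,\dots,s\}$ such that $x_{ij}/n_1\to2$ for $i,j$ in different parts. On each part $C$ the numbers $x_{ij}$ and $(x_{1i}-\bar x)/\sqrt{n_1}$, where $\bar x$ is the mean of the $x_{1i}$ over $C$ with weights $n_i$, converge to a solution of the system $\cA(C)$ of Definition \ref{defA}.}

\medskip
Some hypothesis on the block sizes is necessary in Theorem A. For the sizes $4,3,2,1$ there are $24$ Einstein metrics \cite{Ar2}, not $E_4=20$. We do not compute $p$, and we do not settle the finiteness conjecture for arbitrary block sizes.

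\section{The Ricci tensor and the coupled system}

\subsection{The Einstein equation}
Let $Q$ be the negative of the Killing form of $\fr{su}(N)$. The isotropy representation is the sum of the inequivalent irreducible modules $\fr m_{ij}$ $(i<j)$ formed by the off-diagonal blocks. We have $\dim\fr m_{ij}=2n_in_j$, and the nonzero structure constants are those of the triples $\fr m_{ij},\fr m_{jk},\fr m_{ik}$, which equal $n_in_jn_k/N$. Put
\[
\tau(a;b,c)=\frac{a^2-(b-c)^2}{2bc}=1+\frac{a^2-b^2}{2bc}-\frac{c}{2b}.
\]
By \cite{Ar1}, \cite{PS}, the metric $\sum x_{ij}Q|_{\fr m_{ij}}$ has Ricci tensor $\frac1{2N}\sum\rho_{ij}Q|_{\fr m_{ij}}$, where $x_{ji}=x_{ij}$ and
\[
\rho_{ij}(x)=n_i+n_j+\sum_{k\ne i,j}n_k\,\tau(x_{ij};x_{ik},x_{jk}).
\]
The Einstein constant is necessarily positive, and with our normalization the Einstein equation is $x=\rho(x)$.

From now on $B$ is any finite set of \emph{vertices} with positive real \emph{masses} $n_i$, and $m_B=\sum_{i\in B}n_i$. Pairs of vertices are called \emph{edges}, and $x_{ij}>0$ is the \emph{length} of the edge $ij$. We write $\rho^B$ when the set has to be specified. For a function $u$ on $B$ put $u_{ij}=u_i-u_j$. Inner products and means of such functions are taken with the weights $n_i$. The Laplacian
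\[
(Lu)_i=\sum_{j\ne i}n_j\frac{u_{ij}}{x_{ij}},\qquad \langle u,Lu\rangle=\sum_{i<j}n_in_j\frac{u_{ij}^2}{x_{ij}},
\]
is symmetric and nonnegative, and its kernel consists of the constants.

\begin{definition}\label{defA}
The system $\cA(B)$, for positive lengths $x$ and a real function $\delta$ on $B$, is
\[
x_{ij}+\tfrac12\delta_{ij}^2=\rho_{ij}(x),\qquad L\delta=\delta .
\]
A solution is \emph{nondegenerate} if the Jacobian of the system is invertible at it.
\end{definition}

Every solution has $\sum n_i\delta_i=0$. The solutions with $\delta=0$ are those of the Einstein equation, and at them the Jacobian is block diagonal, with blocks $\cL=1-D\rho(x)$ and $L-1$. If $|B|=1$ there is one solution, which is nondegenerate.

\subsection{Three inequalities}
The first is an inequality of Bochner type. The second is an elementary relative of the curvature estimates in \cite{BWZ}, \cite{BLS}.

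\begin{lemma}\label{boch}
Let $\nu_{ij}=d_{ij}\varphi(x_{ij})$, where $d$ is a pseudometric on $B$ and $\varphi\ge0$ is nonincreasing. Then
\[
\sum_{i<j}n_in_j\nu_{ij}\frac{\rho_{ij}}{x_{ij}}\le m_B\sum_{i<j}n_in_j\frac{\nu_{ij}}{x_{ij}} .
\]
\end{lemma}
\begin{proof}
We have $\rho_{ij}=m_B-\sum_kn_k(1-\tau(x_{ij};x_{ik},x_{jk}))$. So it suffices to show, for a triangle with sides $a\ge b\ge c$, that
\[
\nu_a(b^2+c^2-a^2)+\nu_b(a^2+c^2-b^2)+\nu_c(a^2+b^2-c^2)\ge0 .
\]
This is clear if $b^2+c^2\ge a^2$. Otherwise use $\nu_a\le\nu_b+\nu_c$: the sum is then at least $2c^2\nu_b+2b^2\nu_c$.
\end{proof}

For a triangle $ijk$ with sides $a\ge b\ge c$ put $\chi_{ijk}=(a-b+c)/(bc)$.

\begin{lemma}\label{maxp}
Suppose that $n_in_j\rho_{ij}/x_{ij}\le R$ for all edges. Then all the numbers $n_in_j(n_i+n_j)/x_{ij}$ and $n_in_jn_k\chi_{ijk}$ are bounded by $R$ times a constant depending only on $|B|$.
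\end{lemma}
\begin{proof}
Factoring the numerators gives $\chi/2\le\tau(a;b,c)/a\le\chi$, $|\tau(b;a,c)|/b\le\chi$ and $|\tau(c;a,b)|/c\le\chi$. List the edges by decreasing length and assign each triangle to its first edge. Then $n_in_j\rho_{ij}/x_{ij}$ is the sum of $n_in_j(n_i+n_j)/x_{ij}$ and of terms $\vartheta_k\,n_in_jn_k\chi_{ijk}$. Here $\vartheta_k\ge1/2$ if the triangle is assigned to $ij$. Otherwise it is assigned to an earlier edge, and $|\vartheta_k|\le1$. The claim follows by induction along the list.
\end{proof}

\begin{lemma}\label{flux}
If $F_{ij}=-F_{ji}$ has the same sign as $u_{ij}$ for all $i,j$, then $|F_{ij}|\le\sum_k|\sum_lF_{kl}|$.
\end{lemma}
\begin{proof}
For $u_i>u_j$, add the sums $\sum_lF_{kl}$ over all $k$ with $u_k\ge u_i$. Only nonnegative terms survive, and $F_{ij}$ is among them.
\end{proof}

\section{K\"ahler--Einstein metrics}

Let $o$ be an ordering of $B$, and in this section let $<$ refer to it. Put
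\[
t_i=\sum_{l<i}n_l-\sum_{l>i}n_l,\qquad x^o_{ij}=|t_i-t_j| .
\]
Then $x^o=\rho(x^o)$ and $Lt=t$. The reverse ordering $\bar o$ gives the same $x^o$. For $|B|\ge2$ we obtain $|B|!/2$ solutions, which we call \emph{K\"ahler}. For integer masses they are exactly the invariant K\"ahler--Einstein metrics \cite{AP}. Since $Lt=t$, they are degenerate solutions of $\cA(B)$.

For functions on edges put $(h,h')=\sum_{i<j}n_in_jh_{ij}h'_{ij}/x_{ij}^2$. A direct computation shows that
\[
\mathcal F(x)=2\sum_{i<j}n_in_j\Bigl(\frac{x^o_{ij}}{x_{ij}}+\log x_{ij}\Bigr)-\sum_{i<j<k}n_in_jn_k\frac{(x_{ij}+x_{jk}-x_{ik})^2}{x_{ij}x_{jk}x_{ik}}
\]
satisfies $\partial\mathcal F/\partial x_{ij}=2n_in_j(x_{ij}-\rho_{ij})/x_{ij}^2$. Hence at $x=x^o$ the operator $\cL$ is symmetric, and
\begin{equation}\label{hess}
(h,\cL h)=(h,h)-\sum_{i<j<k}n_in_jn_k\frac{(h_{ij}+h_{jk}-h_{ik})^2}{x_{ij}x_{jk}x_{ik}} .
\end{equation}
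In particular $\cL$ fixes every function of the form $(d\psi)_{ij}=\psi_j-\psi_i$ $(i<j)$, such as $x=dt$.

For any lengths $x$ put $\Theta=\sum_{i<j}n_in_jx_{ij}$. For $x=x^o$ with $\cL$ invertible, and with $x^2$ denoting the function $x_{ij}^2$, put
\[
\alpha=(x^2,\cL^{-1}x^2),\quad \beta=\sum_{i<j}n_in_j(t_j^2-t_i^2),\quad \Delta(o)=\alpha+\beta,\quad \Gamma(o)=\frac{2\Theta^2}{m_B^2\Delta(o)} .
\]
Note that $\Delta(\bar o)=\alpha-\beta$. From $Lt=t$ and the definition of $\beta$ we get
\begin{equation}\label{mom}
\langle t,t\rangle=\Theta,\qquad \sum_in_it_i^3=\beta=\sum_{i\ne l}n_in_lt_ix_{il}.
\end{equation}
We call $o$ \emph{good} if $\cL$ is invertible, $1$ is a simple eigenvalue of $L$, $\alpha>0$ and $\Delta(o)\Delta(\bar o)\ne0$. A one-element set is good by convention, with $\Gamma=0$. The ordering $(1,2)$ of two vertices is good, with
\begin{equation}\label{two}
\Delta=2n_1^2n_2(n_1+n_2),\qquad\Gamma=n_2/(n_1+n_2).
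\end{equation}

\begin{prop}\label{ke}
Let $o=(C_1,0,C_2)$, where the vertex $0$ has mass $M\to\infty$, and $C_1,C_2$ have fixed masses with totals $m_1,m_2$ and $m=m_1+m_2>0$. One of the two sets may be empty. Let $o_1,o_2$ be their orderings in the direction away from $0$, and assume that these are good. Then $\cL$ is invertible for large $M$, and
\[
\Theta=M^2m+O(M),\qquad\alpha=M^3m+O(M^2),\qquad\Delta(o)=2M^3m_2+O(M^2).
\]
If $C_2=\emptyset$, then $\Delta(o)=2M^2m^2\bigl(1-\Gamma(o_1)\bigr)+o(M^2)$.
\end{prop}

\begin{proof}
For $C=C_1,C_2$ let $t^C,L_C,\cL_C,\alpha_C,\beta_C,\Theta_C,\Delta_C$ refer to the ordering away from $0$. Then $y_i:=x_{0i}=M+m_C+t_i^C$. We describe $h$ by its values on the edges inside $C_1$ and $C_2$, and by coordinates $\lambda_C,\xi,\phi$ defined by
\[
h_{0i}=M\lambda_Ct_i^C+\sqrt M\,\xi_i\quad(i\in C,\ \xi|_C\perp t^C),\qquad h_{ik}=h_{0i}+h_{0k}+2M\phi_{ik}\quad(i\in C_1,\ k\in C_2).
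\]
There is no $\lambda_C$ if $|C|=1$. We compute the limit of \eqref{hess} in these coordinates.

The edges $0i$ and the triangles $0il$ with $i,l\in C$ contribute in the limit
\[
\langle\xi,(1-L_C)\xi\rangle+2\lambda_C(x^2,h)_C-\beta_C\lambda_C^2 .
\]
Indeed, by \eqref{mom} the coefficient of $\lambda_C^2$ is
\[
M^3\Bigl(\sum_i\frac{n_i(t^C_i)^2}{y_i^2}-\sum_{i<l}\frac{n_in_lx_{il}}{y_iy_l}\Bigr)\longrightarrow-2m_C\Theta_C-2\beta_C+2m_C\Theta_C+\beta_C=-\beta_C .
\]
The edges and triangles inside $C$ contribute $(h,\cL_Ch)_C$. The remaining terms tend to
\[
\langle\hat\phi,(1-L_{C_1}-L_{C_2})\hat\phi\rangle-2\langle\phi,\phi\rangle,\qquad \hat\phi_{ik}=\phi_{ik}+\tfrac12(\lambda_{C_1}t_i^{C_1}+\lambda_{C_2}t_k^{C_2}),
\]
where the two Laplacians act on the two indices. As $1-L_{C_1}-L_{C_2}$ annihilates $\hat\phi-\phi$, this equals $-\langle\phi,(1+L_{C_1}+L_{C_2})\phi\rangle$. Eliminating $h|_C$ leaves the coefficient $-\alpha_C-\beta_C=-\Delta_C\ne0$ for $\lambda_C^2$. So the limit form is nondegenerate, and $\cL$ is invertible for large $M$.

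Put $\psi_0=0$, $\psi_i=-y_i^2$ on $C_1$, $\psi_i=y_i^2$ on $C_2$, and $R=x^2-d\psi$. Then $R_{0i}=0$, $R_{il}=-2x_{il}\min(y_i,y_l)$ inside $C_1$ or $C_2$, and $R_{ik}=2y_iy_k$ between them. Since $\cL\,d\psi=d\psi$,
\[
\alpha=(x^2,x^2)-(R,R)+(R,\cL^{-1}R).
\]
The linear form $h\mapsto(R,h)/M$ converges in our coordinates, so the last two terms are $O(M^2)$. Also $(x^2,x^2)=M^3m+O(M^2)$, $\beta=M^3(m_2-m_1)+O(M^2)$ and $\Theta=M^2m+O(M)$. This proves the first three formulas.

If $C_2=\emptyset$, write $C=C_1$. Then $t_0=m$ and $t_i=m-y_i$, which gives $(x^2,x^2)+\beta=2M^2m^2+O(M)$. This finishes the proof if $|C|=1$, since then $R=0$. Otherwise $(R,h)/M\to-2(x,h)_C$. To apply the inverse of the limit form to $(x,\cdot)_C$ we solve
\[
\cL_Ch+\lambda_Cx^2=x,\qquad (x^2,h)_C=\beta_C\lambda_C .
\]
Using $\cL_Cx=x$ and $(x,x^2)_C=\Theta_C$, we find $\lambda_C=\Theta_C/\Delta_C$ and $(x,h)_C=(x,x)_C-\Theta_C^2/\Delta_C$. Hence $(R,\cL^{-1}R)-(R,R)=-4M^2\Theta_C^2/\Delta_C+o(M^2)$, as required.
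\end{proof}

\section{A priori estimates for one large block}

In Sections 4 and 5, $B=\{0\}\cup B'$. The masses in $B'$ are fixed, with total $m>0$, and $M=n_0\to\infty$. For $i\in B'$ put $y_i=x_{0i}$ and $e_i=\delta_i-\delta_0$. The symbols $\lesssim$, $\asymp$ and $O$ involve constants independent of $M$.

\begin{prop}\label{apriori}
Every sequence of solutions of $\cA(B)$ with $M\to\infty$ has a subsequence, together with a partition of $B'$ into \emph{clusters}, such that:
\begin{enumerate}
\item $y_i=M+O(\sqrt M)$;
\item $x_{ij}$ has a finite positive limit if $i,j$ lie in the same cluster, and $x_{ij}/M\to2$ otherwise;
\item $e_i$ has a finite limit, which depends only on the cluster of $i$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to subsequences freely, and assume that all $x_{ij}$, $y_i/y_j$ and $y_i/M$ converge in $[0,\infty]$. Put $e_*=\max|e_i|$.

{\bf Step 1: $e_*^2\lesssim M$.} From $\sum n_i\delta_i=0$ we get $|\delta_0|\lesssim e_*/M$ and $\|\delta\|^2\asymp e_*^2$. The numbers $F_{ij}=n_in_j\delta_{ij}/x_{ij}$ satisfy $\sum_jF_{ij}=n_i\delta_i$, so $|F_{ij}|\lesssim e_*$ by Lemma \ref{flux}. As $\sum_{i<j}F_{ij}\delta_{ij}=\|\delta\|^2$, some edge has $|F_{ij}|\asymp|\delta_{ij}|\asymp e_*$. Lemma \ref{boch} with $\nu_{ij}=|\delta_{ij}|$ now gives
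\[
e_*^3\lesssim\sum|F_{ij}|\delta_{ij}^2\le2m_B\sum|F_{ij}|\lesssim Me_* .
\]

{\bf Step 2: $y_i\asymp M$.} On every edge of $B$ we have $n_in_j\rho_{ij}/x_{ij}=n_in_j+\frac12F_{ij}\delta_{ij}\lesssim M$. By Lemma \ref{maxp}, $y_i\gtrsim M$ and $\chi_{0ij}\lesssim1$. The second bound gives $y_i\le y_j+x_{ij}+O(x_{ij}y_j)$, and so
\begin{equation}\label{lip}
|y_{ij}|\lesssim x_{ij}\min(y_i,y_j).
\end{equation}
Suppose that $\max y_i/M\to\infty$, and let $I$ be the set of $i$ with $y_i\asymp\max y$. By \eqref{lip}, $x_{ij}\to\infty$ for $i\in I$, $j\in B'\setminus I$. Apply Lemma \ref{boch} on $B$, with $\nu$ the indicator of the edges leaving $I$. The left side is $\gtrsim M$ and the right side is $o(M)$, a contradiction.

{\bf Step 3: the clusters.} The equation of an edge of $B'$ reads
\begin{equation}\label{light}
\frac{\rho^{B'}_{ij}}{x_{ij}}=1+S_{ij}-P_{ij},\qquad S_{ij}=\frac1{2x_{ij}}\Bigl(\frac{My_{ij}^2}{y_iy_j}+e_{ij}^2\Bigr),\qquad P_{ij}=\frac{Mx_{ij}}{2y_iy_j}.
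\end{equation}
Here $S_{ij}\lesssim M/x_{ij}$ and $P_{ij}\asymp x_{ij}/M$. The left side is positive for the longest edge of $B'$. Hence all $x_{ij}\lesssim M$, and $P_{ij}\lesssim1$.

Define the clusters as the connected components of the graph on $B'$ formed by the edges of bounded length. Let $C\ne B'$ be a cluster, and let $\ell\to\infty$ be the least length of an edge of $B'$ leaving $C$. Apply Lemma \ref{boch} on $B'$, with $\nu$ the indicator of the edges leaving $C$ that have length at most $\ell$. It shows that $1-P_{ij}\le m/\ell$ for one of them, so $\ell\gtrsim M$. Thus every edge between different clusters has length $\asymp M$.

{\bf Step 4: oscillation in a cluster.} Write $\osc u$ for the largest oscillation of $u$ on a cluster. Put $\omega=\osc y$, and let $J$ be the maximum of $|y_{ij}|/x_{ij}$ over the edges inside clusters. Inside a cluster $C$, equation \eqref{light} and Step 3 give $\rho^C_{ij}/x_{ij}\ge S_{ij}-O(1)$. Apply Lemma \ref{boch} on $C$, first with $\nu=|y_{ij}|$ and then with $\nu=|e_{ij}|$. Since $C$ is connected by edges of bounded length, we obtain
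\begin{equation}\label{cube}
\omega^3\lesssim M(\omega+J),\qquad(\osc e)^3\lesssim e_* .
\end{equation}
By \eqref{lip}, $J\lesssim M$. Therefore $\omega\lesssim M^{2/3}$ and $\osc(e^2)\lesssim e_*^{4/3}\lesssim M^{2/3}$.

{\bf Step 5: sharp bounds.} For $i\in C$, the equation of the edge $0i$ and the equation $(L\delta)_i=\delta_i$ give
\begin{align}
U_i:=1-\frac M{y_i}+\frac{e_i^2}{2y_i}&=\sum_{l\in C}n_l\frac{y_i^2-y_l^2}{2y_iy_lx_{il}}+O(1/M),\label{Ui}\\
e_i\Bigl(1-\frac M{y_i}\Bigr)&=\sum_{l\in C}n_l\frac{e_{il}}{x_{il}}+O(e_*/M).\label{Vi}
\end{align}
Here and below, sums of this kind omit $l=i$. By antisymmetry $\sum_Cn_iU_i=O(1/M)$. Hence $U_*=\max|U_i|$ satisfies
\begin{equation}\label{Ustar}
MU_*\lesssim1+\omega+\osc(e^2).
\end{equation}
Multiply \eqref{Vi} by $n_ie_i$ and sum over $C$. The main term on the right is nonnegative, so $\sum_Cn_ie_i^4/(2y_i)\le\sum_Cn_ie_i^2U_i+O(e_*^2/M)$. Using $\sum_Cn_iU_i=O(1/M)$ once more,
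\begin{equation}\label{efour}
e_*^4\lesssim e_*^2+MU_*\osc(e^2).
\end{equation}
Put $Z=1+\max|y_i-M|$. Since $y_i-M=y_iU_i-e_i^2/2$, we have $Z\lesssim1+MU_*+e_*^2$. Step 4, \eqref{Ustar} and \eqref{efour} now show that $e_*^2$ and $Z$ are $O(M^{2/3})$.

Lemma \ref{flux} applied to \eqref{Vi} gives $\osc e\lesssim e_*Z/M$, and so $\osc(e^2)\lesssim e_*^2Z/M=o(Z)$. As $\omega\le2Z$, \eqref{Ustar} gives $MU_*\lesssim Z$. Then \eqref{efour} gives
\[
e_*^2\lesssim1+Z^2/M=1+o(Z).
\]
It follows that $Z\lesssim1+\omega+o(Z)$, that is, $Z\lesssim1+\omega$. Lemma \ref{flux} applied to \eqref{Ui} gives $J\lesssim1+MU_*\lesssim1+\omega$. So \eqref{cube} yields $\omega\lesssim\sqrt M$. We conclude that $Z,J\lesssim\sqrt M$, $e_*\lesssim1$ and $\osc e\to0$. This proves (1) and (3).

{\bf Step 6: the lengths.} Now $S_{ij}\lesssim1$ on every edge of $B'$. By \eqref{light} and Lemma \ref{maxp} on $B'$, we get $x_{ij}\gtrsim1$ and $\chi_{ijk}\lesssim1$. So a triangle with two bounded sides has a bounded third side, and $x_{ij}\asymp1$ inside the clusters.

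For $i\in C$ and $k\in C'\ne C$ put $X_{ik}=x_{ik}/M$ and $Y_i=y_i/M$. The equation of the edge $ik$, divided by $M$, is
\begin{equation}\label{cross}
\begin{aligned}
X_{ik}={}&\tau(X_{ik};Y_i,Y_k)+\sum_{l\in C}n_l\frac{X_{ik}^2-X_{lk}^2}{2X_{lk}x_{il}}+\sum_{l\in C'}n_l\frac{X_{ik}^2-X_{il}^2}{2X_{il}x_{kl}}\\
&+\frac1M\Bigl(m_C+m_{C'}-\frac{e_{ik}^2}2+\sum_{l\notin C\cup C'}n_l\tau(X_{ik};X_{il},X_{kl})\Bigr)+O(M^{-2}).
\end{aligned}
\end{equation}
Pass to the limit. At a maximum of $X$ on $C\times C'$ we get $X\ge X^2/2$, and at a minimum $X\le X^2/2$. Hence all the limits equal $2$.
\end{proof}

\section{The reduced equations}

Fix a partition of $B'$ into clusters, and put $\mu=M^{-1/2}$. We keep the lengths $x_{ij}$ inside the clusters as variables. For $i\in C$ and $k\in B'\setminus C$ we write
\[
Y_i=1+\mu\eta_i+v_C,\qquad X_{ik}=Y_i+Y_k-D_{ik},\qquad f_i=e_i/Y_i=f_C+\tilde f_i,
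\]
where $\eta$ and $\tilde f$ have mean zero on each cluster. By Proposition \ref{apriori}, along a subsequence $(x,\eta,f_C)$ converges and $(v,D,\tilde f)\to0$.

Besides \eqref{cross}, the system $\cA(B)$ consists of the following equations, for $i,j\in C$, with $k$ running over $B'\setminus C$:
\begin{gather}
x_{ij}=\rho^C_{ij}+\frac{\mu^2x_{ij}^2-\eta_{ij}^2}{2Y_iY_j}+\sum_kn_k\frac{\mu^4x_{ij}^2-(X_{ik}-X_{jk})^2}{2X_{ik}X_{jk}}-\frac{e_{ij}^2}2,\label{in}\\
Y_i=1+\mu^2\Bigl(m_C-\frac{e_i^2}2+\sum_kn_k\tau_{ik}\Bigr)+\sum_{l\in C}n_l\Bigl(\frac{Y_i^2-Y_l^2}{2Y_lx_{il}}-\frac{\mu^4x_{il}}{2Y_l}\Bigr),\label{star}\\
\begin{aligned}
0=\Phi_i:={}&\sum_{l\in C}n_lf_{il}\Bigl(\frac{Y_l}{\mu^2x_{il}}-1\Bigr)+\frac{f_i}2\Bigl(e_i^2+\sum_{l\in C}n_l\frac{\mu^2x_{il}-\eta_{il}^2/x_{il}}{Y_l}\Bigr)\\
&+\sum_kn_k\Bigl(\frac{(f_i+f_k)Y_i-f_kD_{ik}}{X_{ik}}-f_i\tau_{ik}\Bigr).
\end{aligned}\label{Phi}
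\end{gather}
Here $\tau_{ik}=\tau(Y_i;Y_k,X_{ik})=D_{ik}(2Y_i-D_{ik})/(2Y_kX_{ik})$. To obtain \eqref{Phi}, put $\varphi_i=e_i/y_i$. In the equation $(L\delta)_i-(L\delta)_0=e_i$, replace the term $(M-y_i)\varphi_i$ by means of the equation of the edge $0i$. This gives
\[
\sum_{j\in B'\setminus\{i\}}n_j\Bigl(\frac{\varphi_iy_i-\varphi_jy_j}{x_{ij}}+\varphi_j-\varphi_i\tau(y_i;y_j,x_{ij})\Bigr)+\frac{\varphi_ie_i^2}2=0,
\]
which is $\Phi_i/M=0$. The one remaining equation, $\sum n_i\delta_i=0$, only determines $\delta_0$.

For $\mu>0$, all the changes of variables and eliminations below preserve the corank of the Jacobian. They also respect the symmetry $\delta\mapsto-\delta$.

\subsection{Elimination of $v$, $D$ and $\tilde f$}
We use three sets of equations:
\begin{itemize}
\item the sum of \eqref{star} over $C$ with weights $n_i/Y_i$;
\item equation \eqref{cross} minus the equations \eqref{star} for $i$ and $k$;
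\item the part of $\mu^2\Phi$ with mean zero on $C$.
\end{itemize}
They are analytic in all variables, including $\mu$, and they hold at $\mu=0$, $(v,D,\tilde f)=0$. There the Jacobian in $(v,D,\tilde f)$ is triangular, with the invertible diagonal blocks $m_C$, $1+L_C+L_{C'}$, and $L_C$ on functions of mean zero. So $v,D,\tilde f$ become analytic functions of $(x,\eta,f_C,\mu)$.

The first equation has the form $\sum_Cn_i(1-1/Y_i)=O(\mu^2)$, so $v=O(\mu^2)$. Expanding the other two, we find that $D'=D/\mu^2$ and $f'=\tilde f/\mu^2$ are analytic and that, at $\mu=0$,
\begin{equation}\label{slave}
\begin{aligned}
((1+L_C+L_{C'})D')_{ik}&=\frac{m-m_C-m_{C'}}2+f_Cf_{C'}-\sum_{l\in C}\frac{n_l\eta_{il}^2}{4x_{il}}-\sum_{l\in C'}\frac{n_l\eta_{kl}^2}{4x_{kl}},\\
(L_Cf')_i&=f_C\sum_{l\in C}\frac{n_l\eta_{il}^2}{2x_{il}}+\text{const}.
\end{aligned}
\end{equation}
Put $r_C=\mu+\|\eta|_C\|$. By \eqref{slave}, for $i,j\in C$,
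\begin{equation}\label{var}
D_{ik}-D_{jk}=O(\mu^2r_C),\qquad\tilde f_i=O(\mu^2r_C).
\end{equation}
Also $\tilde f$ is odd in $f=(f_C)$, so $\tilde f=O(\mu^2|f|)$.

\subsection{The limit system}
The equations that remain are \eqref{in}, the mean zero part of \eqref{star} divided by $\mu$, and
\[
T_C:=\sum_{i\in C}n_iY_i\Phi_i=0 .
\]
The terms of order $\mu^{-2}$ in $T_C$ cancel by antisymmetry, so all these equations are analytic. At $\mu=0$ the first two say that $(x,\eta)|_C$ solves $\cA(C)$. This proves Theorem C. Given this, and with $H_C=\|\eta|_C\|^2=\langle\eta,L_C\eta\rangle$, the third becomes
\begin{equation}\label{fsys}
2T_C=m_Cf_C^3-2H_Cf_C+m_C\sum_{C'\ne C}m_{C'}(f_C+f_{C'})=0 .
\end{equation}

\begin{lemma}\label{cubic}
Assume that all $m_C\ge1$ and that $H=\sum H_C\le1/32$.
\begin{enumerate}
\item With three or more clusters, $f=0$ is the only real solution of \eqref{fsys}, and it is nondegenerate.
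\item With at most two clusters and $H=0$, the only real solution is $f=0$.
\item With at most two clusters and $H>0$, the real solutions are $0$ and one pair $\pm f\ne0$. All three are nondegenerate, and $\sum m_Cf_C^2\le\frac{32}9H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_*=\max|f_C|$. Multiplying \eqref{fsys} by $f_C$ and summing gives
\begin{equation}\label{en}
\sum m_Cf_C^4+\sum_{\{C,C'\}}m_Cm_{C'}(f_C+f_{C'})^2=2\sum H_Cf_C^2\le2Hf_*^2 .
\end{equation}
This proves (2). With three or more clusters, the identity $2f_1=(f_1+f_2)+(f_1+f_3)-(f_2+f_3)$ shows that the second sum is at least $\frac43f_*^2$. So the linear part of \eqref{fsys} is positive definite, and (1) follows.

Statement (3) is clear for one cluster. For two clusters, the Jacobian at $0$ has determinant $4H_1H_2-2m_1m_2H<0$. A nonzero solution has $|f_1+f_2|\le f_*/4$ by \eqref{en}. Hence both $|f_C|\ge\frac34f_*$, and \eqref{en} gives the stated bound. Moreover $f_2=-\zeta f_1$ with $\zeta>0$, and \eqref{fsys} becomes
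\[
f_1^2=2H_1/m_1+m_2(\zeta-1),\qquad f_2^2=2H_2/m_2+m_1(\zeta^{-1}-1).
\]
Both right sides are positive on a nonempty interval of values of $\zeta$. On it, $\zeta^2$ times the first divided by the second increases from $0$ to $\infty$. So there is exactly one pair of solutions. The Jacobian there is
\[
\operatorname{diag}(2m_Cf_C^2)+m_1m_2\begin{pmatrix}\zeta&1\\1&\zeta^{-1}\end{pmatrix},
\]
which is positive definite.
\end{proof}

\subsection{K\"ahler clusters}
Suppose that the limit solution on $C$ is $(x^0,0)$, and write $r=r_C$. Since $Y_i=1+O(r^2)$ on $C$, equations \eqref{in}, \eqref{star} and \eqref{var} give
\begin{gather}
x_{ij}-\rho^C_{ij}(x)=\tfrac12(\mu^2x_{ij}^2-\eta_{ij}^2)+O(r^4),\label{ea}\\
((1-L_C)\eta)_i+\frac\mu2\sum_{l\in C}n_l\Bigl(\mu^2x_{il}-\frac{\eta_{il}^2}{x_{il}}\Bigr)+\mu^2f_C^2\eta_i=\text{const}+O(r^4).\label{eb}
\end{gather}
The error terms are uniform in the variables of the other clusters. If $(x^0,0)$ is nondegenerate, it follows that $\eta|_C=O(\mu^3)$.

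Now let $x^0=x^o$ for a good ordering $o$ of $C$, with $|C|\geq2$. Write $\eta|_C=\sigma t+\eta^\perp$ with $\eta^\perp\perp t$. Equation \eqref{ea} and the part of \eqref{eb} orthogonal to $t$ can be solved for $x$ and $\eta^\perp$. Then $r\asymp\mu+|\sigma|$ and
\[
\eta^\perp=O(r^3),\qquad x-x^0=\tfrac12(\mu^2-\sigma^2)\,\cL^{-1}\bigl((x^0)^2\bigr)+O(r^4).
\]
Consequently
\[
\langle t,(1-L_C)\eta\rangle=\sigma\sum_{i<j}n_in_j(x_{ij}-x^0_{ij})+O(r^5)=\tfrac12\sigma(\mu^2-\sigma^2)\alpha+O(r^5).
\]
By \eqref{mom}, the $t$-component of \eqref{eb} is therefore
\begin{equation}\label{bif}
(\mu^2-\sigma^2)(\alpha\sigma+\beta\mu)+2\Theta f_C^2\mu^2\sigma+O\bigl((\mu+|\sigma|)^4\bigr)=0 .
\end{equation}
Since $\alpha>0$, every small solution has $\sigma=O(\mu)$. With $\sigma=\mu\kappa$, division by $\mu^3$ gives the analytic equation
\begin{equation}\label{kap}
(1-\kappa^2)(\alpha\kappa+\beta)+2\Theta f_C^2\kappa+O(\mu)=0 .
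\end{equation}
At $\mu=0$ this cubic has three simple real roots for every value of $f_C$. For $f_C=0$ they are $\pm1$ and $\kappa_0=-\beta/\alpha$, and
\begin{equation}\label{kzero}
1-\kappa_0^2=\Delta(o)\Delta(\bar o)/\alpha^2\ne0 .
\end{equation}
For $f_C\ne0$ the cubic has the signs $+,-,+,-$ at $-\infty,-1,1,+\infty$.

\section{Einstein metrics on flag manifolds with separated block sizes}

We now consider subsets of $\{1,\dots,s\}$, with $n_s=1$ and all $n_i\ge1$. The masses will be chosen in the order $n_{s-1},n_{s-2},\dots,n_1$, each one sufficiently large in terms of those already chosen. Fix $\varepsilon>0$.

\subsection{Branches}
Suppose that all orderings of $C$ are good. To the solutions of $\cA(C)$ we attach \emph{branches}, each with a \emph{weight}:
\begin{itemize}
\item a K\"ahler solution has three branches $\kappa=1,-1,\kappa_0$, of weight $\Theta(1-\kappa^2)$;
\item any other solution with $\delta=0$ has one branch, of weight $\Theta$ (which is $0$ if $|C|=1$);
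\item a solution with $\delta\ne0$ has one branch, of weight $-\infty$.
\end{itemize}
A \emph{configuration} on a set is a partition into clusters together with a branch on each cluster. Its weight is the sum of the weights of its branches.

The \emph{depth} of an ordering $o$ of a set $B$ with $|B|\ge2$ is defined recursively. It is $0$ if $|B|=2$ or if the heaviest vertex $\min B$ is not last in $o$. Otherwise, delete that vertex and reverse the rest. The depth of $o$ is one more than the depth of the ordering so obtained.

\begin{definition}
A nonempty set $B$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $\cA(B)$ has finitely many solutions, and those which are not K\"ahler are nondegenerate.
\item[(R2)] If $|B|\geq2$, every ordering $o$ is good, and $\Gamma(o)$ lies in $(0,1)$, $(1,\infty)$ or $(-\infty,0)$ according as its depth is $0$, $1$ or $2$ modulo $3$.
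\item[(R3)] Every solution has $\|\delta\|^2<4^{|B|-s}/32$.
\item[(R4)] Every finite nonzero weight of a branch on $B$ is larger in absolute value than all finite weights of branches on subsets of $\{i:i>\min B\}$.
\item[(R5)] Every solution satisfies the inequalities of Theorem B(1) for some increasing tree on $B$, and every such tree occurs with $\delta=0$.
\end{itemize}
\end{definition}

One-element sets are regular.

\begin{prop}\label{step}
Let $1\le a<s$, and suppose that all nonempty subsets of $\{a+1,\dots,s\}$ are regular. Let $B'$ be one of them, and $B=\{a\}\cup B'$. If $n_a$ is large enough, then $B$ is regular and:
\begin{enumerate}
\item the solutions of $\cA(B)$ with $\delta=0$ correspond bijectively to the configurations on $B'$;
\item the number of solutions with $\delta\ne0$ is twice the number of configurations on $B'$ that have at most two clusters and negative weight.
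\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Sections 4 and 5, with $a$ as the vertex $0$. By (R3), $H<4^{|B'|-s}/32$, so Lemma \ref{cubic} applies. Hence there are only finitely many limit points, each consisting of a partition, solutions of the systems $\cA(C)$, and a solution $f^0$ of \eqref{fsys}. By Proposition \ref{apriori}, for large $M$ every solution of $\cA(B)$ is as close as we wish to one of them.

Fix a limit point. At $\mu=0$ the systems $\cA(C)$ are decoupled and do not involve $f$. So we can solve for $(x,\eta)$ on the non-K\"ahler clusters and for $(x,\eta^\perp)$ on the K\"ahler ones, all at once. The remaining unknowns are $f$ and one number $\sigma_C$ for each K\"ahler cluster. The remaining equations are \eqref{bif} and $T_C=0$.

\smallskip
\underline{\bf Case 1: at least three clusters, or $H>0$.}
Here $f^0$ is a nondegenerate solution of \eqref{fsys}. In the variables $(f,\kappa)$, the Jacobian of the equations $T_C=0$ and \eqref{kap} at $\mu=0$ is triangular and invertible. So each choice of roots $\kappa_C$ gives exactly one solution, and it is nondegenerate. If $f^0=0$, this solution has $\delta=0$, because the $T_C$ are odd in $f$. We obtain one solution with $\delta=0$ for each configuration. Nonzero $f^0$ occur exactly when there are at most two clusters and $H>0$, that is, when the weight is $-\infty$. Since the cubic \eqref{kap} always has three simple real roots, the two nonzero values of $f^0$ give twice as many solutions as there are configurations of this kind.

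\smallskip
\underline{\bf Case 2: at most two clusters, and $H=0$.}
Here $f^0=0$. Put $\sigma_C=0$ on the non-K\"ahler clusters, and $\varrho=\mu+|\sigma|+|f|$. Then $\eta=O(\varrho)$, $Y_i=1+O(\varrho^2)$ and $\tilde f=O(\mu^2|f|)$. If there are two clusters, \eqref{slave} shows that $D$ and $\tau_{ik}$ are $O(\mu^2\varrho)$. Thus \eqref{Phi} gives
\begin{equation}\label{TC}
T_C=f_C\Bigl(\Theta_C(\mu^2-\sigma_C^2)+\frac{m_Cf_C^2}2\Bigr)+\sum_{i\in C,\,k\notin C}n_in_k\frac{(f_i+f_k)Y_i^2}{X_{ik}}+O(\varrho^3|f|),
\end{equation}
where $\Theta_C$ is evaluated at the limit solution.

With two clusters $C_1,C_2$, solve $T_{C_2}=0$ for $f_{C_2}=-f_{C_1}(1+O(\varrho^2))$. In $T_{C_1}-T_{C_2}$ the sums in \eqref{TC} then cancel up to $O(\varrho^4|f|)$. So, with one cluster or two, we are left with a single unknown $f=f_{C_1}$ and a single equation $f\,h=0$. The function $h$ is analytic and even in $f$, and
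\[
h=\sum_C\Theta_C(\mu^2-\sigma_C^2)+\frac{mf^2}2+O(\varrho^3).
\]
We know that $\sigma=O(\mu)$, so $h=0$ forces $f=O(\mu)$. Put $f=\mu\psi$, and solve \eqref{kap} for $\kappa$ near a chosen set of roots in $\{1,-1,\kappa_0\}$. This choice defines a configuration, of weight $W$ say. Then $\hat h=h/\mu^2$ is analytic in $(\psi,\mu)$ and even in $\psi$, and
\[
\hat h(\psi,\mu)=W+\frac{m\psi^2}2+O(\mu).
\]
The value $\psi=0$ gives one solution with $\delta=0$. At this solution $\cL$ is invertible. The operator $L-1$ is invertible if $\hat h(0,\mu)\ne0$, and has a one-dimensional kernel otherwise.

If $W>0$ there is no further solution. If $W<0$ there are exactly two more, and they have $\delta\ne0$. In both cases all these solutions are nondegenerate.

If $W=0$, then by (R4) every branch in the configuration has weight $0$. So each cluster is a single vertex or is K\"ahler with $\kappa=\pm1$. These are exactly the configurations of the K\"ahler solutions on $B$. Indeed, an ordering $(C_1,0,C_2)$ restricts to K\"ahler solutions on $C_1$ and $C_2$, with $\eta|_C=\mu t^C$. Hence the solution with $\psi=0$ is K\"ahler. As $Lt=t$, we have $\hat h(0,\mu)=0$ for all small $\mu>0$, and $1$ is a simple eigenvalue of $L$. By evenness, $\hat h=\psi^2(m/2+O(\mu))$, and there is no further solution.

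\smallskip
This proves (1), (2) and (R1), and the conditions on $\cL$ and $L$ in (R2). By Proposition \ref{ke}, $\alpha>0$ for large $M$. If $0$ is not last in $o$, the same proposition shows that $\Gamma(o)$ tends to $0$ through positive values. If $0$ is last and $|B|\ge3$, then
\[
\Gamma(o)\longrightarrow\frac1{1-\Gamma(o_1)} .
\]
The map $\gamma\mapsto1/(1-\gamma)$ permutes the intervals $(0,1)$, $(1,\infty)$, $(-\infty,0)$ cyclically. Together with \eqref{two}, this proves (R2).

For (R3), note that $\|\delta\|^2\to\sum m_C(f^0_C)^2\le\frac{32}9H<4^{|B|-s}/32$.

For (R4) it suffices to show that the finite nonzero weights on $B$ tend to infinity in absolute value. Every solution has $\Theta\gtrsim M^2$. For a K\"ahler solution, Proposition \ref{ke} gives $\alpha\asymp M^3$ and $|\Delta(o)\Delta(\bar o)|\gtrsim M^5$. Hence $|\Theta(1-\kappa_0^2)|\gtrsim M$ by \eqref{kzero}.

Finally, (R5) follows from Proposition \ref{apriori}: attach the trees of the clusters to the new root $a$.
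\end{proof}

\subsection{Proof of Theorem A}
By Proposition \ref{step} and downward induction on $a$, all nonempty subsets of $\{1,\dots,s\}$ are regular once $n_{s-1},\dots,n_1$ are chosen successively large. We show by induction on $k$ that a set of $k$ vertices carries $E_k$ solutions with $\delta=0$ and $w_k$ solutions with $\delta\ne0$.

On such a set there are $u_k$ branches of finite weight, $k!$ of which have weight zero, and $b_k$ branches in all. A finite weight is negative only for a branch $\kappa_0$. By \eqref{kzero} and $\alpha>0$, this happens exactly when one of $\Delta(o),\Delta(\bar o)$ is negative, and they cannot both be negative. By (R2), such branches therefore correspond to the orderings of depth $2$ modulo $3$. For $0\le j\le k-2$ there are $(k-j)!$ orderings of depth at least $j$. So the number of depth exactly $j$ is $(k-j-1)\,(k-j-1)!$ if $j\le k-3$, and $2$ if $j=k-2$. Hence there are $z_k$ branches of finite negative weight.

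Now let $|B'|=k$, and let $j$ be the size of the cluster that contains $\min B'$. Counting configurations according to $j$ gives the first line of \eqref{rec}. There are $z_k+w_k$ configurations with one cluster and negative weight. By (R4), a configuration with two given clusters has negative weight in exactly three mutually exclusive cases:
\begin{itemize}
\item some weight is $-\infty$, in $b_jb_{k-j}-u_ju_{k-j}$ ways;
\item both weights are finite and that of the cluster of $\min B'$ is negative, in $z_ju_{k-j}$ ways;
\item that weight is zero and the other is finite and negative, in $j!\,z_{k-j}$ ways.
\end{itemize}
This gives the second line of \eqref{rec}.

Let $\Omega$ be the set of $(n_1,\dots,n_{s-1})$ for which, with $n_s=1$, the equation $x=\rho(x)$ has exactly $E_s$ positive solutions, all nondegenerate, and the conclusion of Theorem B(1) holds. By the Tarski--Seidenberg theorem \cite{BCR}, $\Omega$ is defined by sign conditions on finitely many nonzero polynomials. For large $p$, each of them has constant sign on the region \eqref{sep}, because its lexicographically leading monomial dominates there. This region contains tuples chosen successively large, so it meets $\Omega$, and hence lies in $\Omega$. The equation is homogeneous in $(n,x)$, so the normalization $n_s=1$ can be dropped.

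It remains to compare the metrics up to isometry. By Onishchik's classification of inclusions between transitive groups \cite{On}, the identity component of the isometry group of an invariant metric on a flag manifold of $\SU(N)$ is the image of $\SU(N)$. So an isometry between two invariant metrics, composed with a translation, is induced by an automorphism of $\SU(N)$ preserving $K$. The $n_i$ are distinct, so such an automorphism preserves every $\fr m_{ij}$, and the two metrics coincide. \qed

\subsection{Proof of Theorem B}
Part (1) was included in the definition of $\Omega$. By Proposition \ref{step} we have $w_k\le2E_k$, and also $k!\le2E_k$. Hence $b_k\le5E_k$, and \eqref{rec} gives $E_{k+1}\le5^kk!$ by induction.

For the lower bound put $A(z)=\sum_{k\ge0}E_{k+1}z^k/k!$ and $g(z)=z^2/(1-z)$. Since $b_k\ge u_k$, the first line of \eqref{rec} gives $A'\ge A^2+g'A$ coefficientwise. So $A$ dominates coefficientwise the solution of the corresponding equation, which is
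\[
\frac{e^{g(z)}}{1-I(z)},\qquad I(z)=\int_0^ze^{g(t)}\,dt=z+\frac{z^3}3+\frac{z^4}4+\cdots .
\]
The series $I$ has nonnegative coefficients, and $I(z_0)=1$ for some $z_0\in(0,1)$. This point is a simple pole and is the only singularity in $|z|\le z_0$. Hence $E_{k+1}\ge\text{const}\cdot z_0^{-k}k!$, and any $c\in(1,1/z_0)$ will do. \qed

\medskip
The auxiliary numbers behind Table 1 are as follows.

\begin{center}\small
{\bf Table 2.} The first terms of the recursion \eqref{rec}\\[4pt]
\begin{tabular}{c|rrrrrrr}
$k$&1&2&3&4&5&6&7\\ \hline
$z_k$&0&0&0&2&4&18&98\\
$w_k$&0&0&0&0&4&36&364\\
$b_k$&1&3&10&44&254&1796&15220\\
$E_k$&1&1&4&20&130&1040&9816
\end{tabular}
\end{center}

\smallskip
Theorem B suggests a quantitative form of the finiteness conjecture, which we leave open. Is there a constant $c$ such that every flag manifold of $\SU(N)$ with $s$ blocks, of arbitrary sizes, has at most $c^ss!$ invariant Einstein metrics up to scale?

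\end{document}
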